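\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\Int}{\operatorname{Int}}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large\bfseries
Non-Holonomic Level Enumeration for Symmetric\\[2mm]
Deformations of the Braid Arrangement}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 3mm

\begin{abstract}
For a finite set $A\subseteq\mathbb R_{\ge0}$ containing $0$ and a positive
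number, let $\A_n^A$ consist of the hyperplanes $x_i-x_j=\pm a$, $a\in A$, in
$\mathbb R^n$. The exponential generating function of its level-$\ell$ regions is
\[
F_\ell(\mathfrak A^A,x)=\bigl(1-\kappa_A(-x)\bigr)^\ell ,
\]
where $\kappa_A$ is the partition function per site of a hard-core lattice gas
on the group generated by $A$. This series is algebraic when the offsets are
commensurable. We prove that one irrational offset can destroy every formula of
holonomic type. For
\[
A=\{0\}\cup\{j\in[qN]:q\nmid j\}\cup\{\sqrt2+1,\ldots,\sqrt2+q-1\},
\]
with $q$ large and $N$ large in terms of $q$, the number of regions of $\A_n^A$
satisfies no linear recurrence with polynomial coefficients. Neither does the
number of regions of any fixed level. The proof continues $\kappa_A$ from the
origin to a first-order phase transition, where it is infinitely differentiable
from the left but has no analytic continuation. The tools are a Potts
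representation, contour models, and the theory of $G$-functions.
\end{abstract}

\vskip 6pt
\noindent
\textbf{2020 Mathematics Subject Classification.} Primary 52C35; Secondary
05A15, 82B20, 82B26.\\[7pt]
\textbf{Keywords.} deformation of the braid arrangement; region level;
characteristic polynomial; P-recursive sequence; hard-core lattice gas;
first-order phase transition.

\section{Introduction}

Put $[q]=\{1,\ldots,q\}$. A finite nonempty set $A\subseteq\mathbb R_{\ge0}$ of
\emph{offsets} defines the \emph{symmetric deformation} $\A_n^A$ of the braid
arrangement in $\mathbb R^n$, with hyperplanes
\[
x_i-x_j=\pm a,\qquad a\in A,\quad 1\le i<j\le n .
\]
Let $r(\A_n^A)$ be its number of regions and $\chi(\A_n^A,t)$ its characteristic
polynomial. The \emph{level} of a region~\cite{Ehrenborg} is the least dimension
of a linear subspace from which the region stays at bounded distance. If
$r_\ell(\A_n^A)$ counts the regions of level $\ell$, the generating functions of
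the sequence $\mathfrak A^A=(\A_n^A)_{n\ge1}$ are
\[
F_\ell(\mathfrak A^A,x)=\sum_{n\ge1}r_\ell(\A_n^A)\frac{x^n}{n!},
\qquad
F(\mathfrak A^A,x)=\sum_{n\ge1}r(\A_n^A)\frac{x^n}{n!}.
\]
Chen, Wang, Yang, and Zhao~\cite{CWYZ} proved that
\begin{equation}\label{eq:power}
F_\ell(\mathfrak A^A,x)=F_1(\mathfrak A^A,x)^\ell .
\end{equation}
They also showed that removing the offset $0$ amounts to substituting $1-e^{-x}$
for $x$. The whole enumeration therefore rests on the series $F_1$ of a set with
$0\in A\ne\{0\}$, and we consider only such sets. For $A=\{0,1,\ldots,m\}$ the
level counts are $n!$ times Raney numbers~\cite{CWYZ}. This leaves two
questions: what is $F_1$ in general, and is there always a formula for it?

Let $\Gamma\cong\ZZ^d$ be the additive group generated by $A$. We call $d$ the
\emph{rank} of $A$. Two distinct points of $\Gamma$ are \emph{neighbors} if
their difference lies in $S=A\cup(-A)$, and a set is \emph{independent} if it
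contains no two neighbors. For $z\ge0$ put
\[
Z(V;z)=\sum_{I\subseteq V\text{ independent}}z^{|I|},\qquad
p_A(z)=\lim_{V}\frac{\log Z(V;z)}{|V|},\qquad \kappa_A(z)=e^{p_A(z)},
\]
where $V$ runs through growing cubes in $\ZZ^d$. These are the partition
function, the \emph{pressure}, and the \emph{partition function per site} of a
hard-core lattice gas with activity $z$. They answer the first question.

\begin{theorem}\label{main-1}
The function $\kappa_A$ is analytic at $0$, its Taylor coefficients are
integers, and
\[
1+\sum_{n\ge1}\chi(\A_n^A,t)\frac{z^n}{n!}=\kappa_A(z)^t .
\]
Moreover, for every $\ell\ge1$,
\[
F_\ell(\mathfrak A^A,x)=\bigl(1-\kappa_A(-x)\bigr)^\ell,\qquad
F(\mathfrak A^A,x)=\kappa_A(-x)^{-1}-1 .
\]
If $A$ has rank one, then $F_\ell$ and $F$ are algebraic.
\end{theorem}

A sequence is \emph{P-recursive}, or holonomic, if it satisfies a nontrivial
linear recurrence with polynomial coefficients. Equivalently, its ordinary or
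exponential generating function is \emph{D-finite}, meaning that it satisfies a
nontrivial linear differential equation with polynomial coefficients. Algebraic
series are D-finite, and multiple sums of products of binomial coefficients are
P-recursive. Our main result answers the second question in the negative, in
the smallest possible rank. Define
\[
A_{q,N}=\{0\}\cup\{j\in[qN]:q\nmid j\}\cup\{\sqrt2+s:s\in[q-1]\}.
\]

\begin{theorem}\label{main-2}
For every sufficiently large $q$ there is $N_0(q)$ with the following property.
If $N\ge N_0(q)$ and $A=A_{q,N}$, then none of the sequences
\[
\bigl(r(\A_n^A)\bigr)_{n\ge1},\qquad
\bigl(r_\ell(\A_n^A)\bigr)_{n\ge1}\ \ (\ell\ge1),\qquad
\bigl(\chi(\A_n^A,k)\bigr)_{n\ge1}\ \ (k\in\ZZ\setminus\{0\})
\]
is P-recursive.
\end{theorem}

The obstruction is a singularity of $F_1$ on the negative axis, which is found
by following the gas to positive activities.

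\begin{theorem}\label{main-3}
For $A$ as in Theorem~\ref{main-2}, there is $z_c>0$ such that
\begin{enumerate}
\item[(1)] $p_A$ is real analytic on $[0,z_c)$, and its restriction to
$[0,z_c]$ is infinitely differentiable;
\item[(2)] the derivative of $p_A$ jumps at $z_c$;
\item[(3)] no function holomorphic near $z_c$ agrees with $p_A$ to the left of
$z_c$.
\end{enumerate}
\end{theorem}

\medskip
\noindent
The three statements fit together as follows. Theorem~\ref{main-1} turns region
counts into Taylor coefficients of a lattice gas whose dimension is the rank of
$A$. The offsets $A_{q,N}$ are designed so that this gas imitates a planar Potts
model with many colors, and this gives Theorem~\ref{main-3}. A D-finite series
with integer coefficients and positive radius of convergence has only regular
singularities. Such a series cannot behave as in (1) and (3), which gives
Theorem~\ref{main-2}. We do not compute the thresholds for $q$ and $N$, we give
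no examples of rank above two, and we do not settle the simplest case
$A=\{0,1,\sqrt2\}$.

Region counts of deformed braid arrangements were developed by
Stanley~\cite{Stanley}, Athanasiadis~\cite{Athanasiadis}, and Postnikov and
Stanley~\cite{PS}. The closest predecessor of Theorem~\ref{main-1} is the work
of Bernardi~\cite{Bernardi}, who treated all integer offsets by means of a
one-dimensional gas; see also~\cite{BH,GL}. The rank-one case is essentially
contained there, and our proof of Theorem~\ref{main-1} adapts that idea and the
finite field method. Identity~\eqref{eq:power} has since been extended to
nonsymmetric offsets and to faces~\cite{CFWY,CFLW}, and level formulas for
interval deformations appear in~\cite{CLW}. We know of no earlier proof that a
sequence $r(\A_n^A)$ with $0\in A$ can fail to be P-recursive.
Theorem~\ref{main-2} is comparable to the theorem of Garrabrant and
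Pak~\cite{GP} on pattern avoidance, although the method is different.

The absence of analytic continuation at a first-order transition was proved by
Isakov~\cite{Isakov} for the Ising model, and by Friedli and Pfister~\cite{FP}
for low-temperature models with two ground states. Droplets also obstruct closed
forms in the work of Luo and Tian~\cite{LT} on the Ising model in a field, and
non-holonomicity for the three-dimensional Ising model is the subject
of~\cite{LLQS}. These results do not cover our gas, which has one species, one
parameter, and no temperature. Its rows are modeled on the many-species
Widom--Rowlinson gas~\cite{RL}. The mechanism of its transition is that of the
large-$q$ Potts model~\cite{KS,LMMRS}, and our contour estimates follow
Zahradn\'ik~\cite{Zahradnik} and Borgs, Imbrie, and Koteck\'y~\cite{BI,BK}.

Section~\ref{sec-2} proves Theorem~\ref{main-1}. Section~\ref{sec-3} gives a
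criterion that rules out analytic continuation, and Section~\ref{sec-4} states
what we need about contour models. Section~\ref{sec-5} constructs a contour
model for $A_{q,N}$. Theorems~\ref{main-2} and~\ref{main-3} are proved in
Section~\ref{sec-6}. Appendix~\ref{sec-7} contains the proof of the contour
estimates. From now on we drop the subscript $A$.

\section{Level enumeration via hard-core lattice gases}\label{sec-2}

We compare two evaluations of the same signed sum of graphs.

\begin{proof}[Proof of Theorem~\ref{main-1}]
Regard a set $B$ of hyperplanes as a graph on $[n]$, in which $x_i-x_j=a$ is an
edge carrying $a$ in one direction and $-a$ in the other. The hyperplanes in $B$
have a common point exactly when $B$ is \emph{balanced}, that is, when every
cycle has sum zero. The dimension of their intersection is then the number
$k(B)$ of components. Whitney's formula and the exponential formula give
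\[
\chi(\A_n^A,t)=\sum_{B\text{ balanced}}(-1)^{|B|}t^{k(B)},\qquad
1+\sum_{n\ge1}\chi(\A_n^A,t)\frac{z^n}{n!}=e^{tQ(z)}
\]
for a formal series $Q$ with $Q(0)=0$.

Fix $n$, and take $M$ so large that no nonzero sum of at most $n+1$ elements of
$S$ lies in $M\Gamma$. The equations in $B$ have $M^{dk(B)}$ solutions in
$(\Gamma/M\Gamma)^n$ if $B$ is balanced, and none otherwise. By
inclusion--exclusion, $\chi(\A_n^A,M^d)$ counts the $n$-tuples that satisfy none
of the equations. Since $0\in A$, this is $n!$ times the number of independent
$n$-subsets of the torus $\Gamma/M\Gamma$. Hence each Taylor coefficient of
$M^{-d}\log Z(\Gamma/M\Gamma;z)$ equals that of $Q$ once $M$ is large.

The independence polynomial of a graph of maximum degree less than $|S|$ has no
zero in the disc $|z|<1/(e|S|)$; see~\cite{SS}. The polynomials above have
degree at most $M^d$, so their normalized logarithms are locally uniformly
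bounded in this disc. They therefore converge to $Q$ there. For $z\ge0$ their
limit is $p(z)$, because boundary conditions do not affect the pressure. Thus
$e^{Q}=\kappa$ near $0$.

Zaslavsky's formula $r(\A_n^A)=(-1)^n\chi(\A_n^A,-1)$~\cite{Zaslavsky} now gives
$1+F=\kappa(-x)^{-1}$. By~\eqref{eq:power} we also have $1+F=(1-F_1)^{-1}$, and
the formula for $F_\ell$ follows. The symmetric group acts freely on the
regions, so $F$ has integer coefficients, and hence so does $\kappa$.

In rank one we may assume that $\Gamma=\ZZ$. For large $M$ we have
$Z(\ZZ/M\ZZ;z)=\operatorname{tr}T(z)^M$, where $T(z)$ is the transfer matrix on
the occupation patterns of $\max A$ consecutive sites. Its entries are
polynomials in $z$, and $\kappa(z)$ is its largest eigenvalue for $z>0$. Hence
$\kappa$ is algebraic.
\end{proof}

\begin{exam}
For $A=\{0,1\}$ we get $\kappa^2=\kappa+z$ and the Catalan series
$F_1=(1-\sqrt{1-4x})/2$. For $A=\{0,1,\sqrt2\}$ the neighbor graph is the square
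lattice, so the gas is the unsolved hard-square model, and
$F_1=x+2x^2+8x^3+\cdots$. For $A=\{0,1,\sqrt2,1+\sqrt2\}$ it is the hard-hexagon
model, and $F_1=x+3x^2+16x^3+\cdots$. According to Baxter's
solution~\cite{Baxter}, in the form given by Joyce~\cite{Joyce}, this last
series is algebraic. We do not use that solution, but it indicates that rank
two alone does not force the conclusion of Theorem~\ref{main-2}.
\end{exam}

\section{Droplets and analytic continuation}\label{sec-3}

In this section $\Gamma=\ZZ^2$. The function $P(\mu)=p(e^\mu)$ is convex and
increasing. Fix positive integers $b$ and $q$, let
$T_L=\ZZ/bL\ZZ\times\ZZ/L\ZZ$, and put
\begin{equation}\label{eq:ZL}
Z_L(z)=\sum_{I\subseteq T_L\text{ independent}}q^{e(I)}z^{|I|},
\end{equation}
where $e(I)$ is the number of rows that miss $I$. The factor $q^{e(I)}$ will be
convenient in Section~\ref{sec-5}. It is at most $q^L$, so
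$|T_L|^{-1}\log Z_L(z)\to p(z)$.

We also need an estimate for a square $B$ of side $m$. Tile the plane by copies
of $B$, first with no gaps and then with corridors wider than the range of $S$.
This gives
\begin{equation}\label{eq:square}
m^2P(\mu)\le\log Z(B;e^\mu)\le m^2P(\mu)+O(m),
\end{equation}
uniformly for $\mu$ in a compact set.

\begin{prop}\label{prop:droplet}
Suppose that $P'(\mu_c-)<P'(\mu_c+)$, and that for some $c,M,\eta>0$,
\begin{equation}\label{eq:fs}
Z_L(e^\mu)=e^{|T_L|P(\mu)}\bigl(1+O(e^{-cL})\bigr)
\quad\text{uniformly for }\ \mu_c-\eta\le\mu\le\mu_c-M/L .
\end{equation}
Then no function holomorphic near $\mu_c$ agrees with $P$ to the left of
$\mu_c$.
\end{prop}

\begin{proof}
Suppose that $\widetilde P$ is such a function. Put $\nu_\pm=P'(\mu_c\pm)$,
$\mu_L=\mu_c-M/L$, and $\nu_L=P'(\mu_L)$, so that $\nu_L\to\nu_-$. Choose $I$ at
random with the weights of $Z_L(e^{\mu_L})$, and let $Y=|I|-|T_L|\nu_L$. Set
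\[
\delta=(\nu_+-\nu_-)/4,\qquad m=\lfloor L^{3/4}\rfloor,\qquad H=\delta m^2,
\qquad D=2\lfloor L^{4/5}\rfloor .
\]
We prove that $e^{-O(m)}\le\PP(Y\ge H)\le e^{-D}$ for large $L$. This is a
contradiction, since $D/m\to\infty$.

\smallskip
\emph{The upper bound.} The function
\[
G(s)=\exp\Bigl(|T_L|\bigl(\widetilde P(\mu_L+s)-\widetilde P(\mu_L)-s\nu_L\bigr)\Bigr)
\]
is holomorphic in a fixed disc about $0$, where $|G(s)|\le e^{CL^2|s|^2}$.
By~\eqref{eq:fs}, $\EE e^{sY}=G(s)(1+O(e^{-cL}))$ for real $s\le0$ near $0$. Let
$R=\sqrt D/L$. For large $L$ we have $D/H\le R$, and $|G|\le e^{4CD}$ on
$|s|\le2R$. Therefore
\[
\EE\bigl(1-e^{-Y/H}\bigr)^D
=\sum_{j=0}^D(-1)^j\binom Dj G(-j/H)+O\bigl(2^De^{4CD}e^{-cL}\bigr).
\]
The sum is $H^{-D}$ times an average of $G^{(D)}$ over $[-D/H,0]$. By Cauchy's
estimate, its absolute value is at most
\[
H^{-D}D!\,R^{-D}e^{4CD}\le\bigl(e^{4C}L\sqrt D/H\bigr)^D .
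\]
Since $L\sqrt D/H\to0$ and $D=o(L)$, the expectation is at most $e^{-2D}$ for
large $L$. As $D$ is even, Markov's inequality gives
$\PP(Y\ge H)\le(1-e^{-1})^{-D}e^{-2D}\le e^{-D}$.

\smallskip
\emph{The lower bound.} Let $B\subseteq T_L$ be a square of side $m$, and let
$B^+$ be a square of side $m+O(1)$ containing $B$ and all its neighbors. Let
$Z^{\rm out}$ be the part of~\eqref{eq:ZL} with $I\cap B^+=\emptyset$. Then
$q^{-m}Z^{\rm out}Z(B)\le Z_L\le Z^{\rm out}Z(B^+)$, so~\eqref{eq:square} gives
\begin{equation}\label{eq:out}
\log Z^{\rm out}(e^\mu)=\log Z_L(e^\mu)-m^2P(\mu)+O(m).
\end{equation}
Let $s=C_1/m$, where $C_1$ is a large constant. Apply~\eqref{eq:fs}
and~\eqref{eq:out} at $\mu_L$ and $\mu_L-s$, and use Chernoff's bound. The sets
with $|I|<(|T_L|-m^2)\nu_L-\delta m^2$ carry a fraction at most
\[
\exp\bigl(CL^2s^2+O(m)-s\delta m^2\bigr)
\]
of $Z^{\rm out}(e^{\mu_L})$. Here $L^2s^2=o(m)$, so the fraction is below $1/2$
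for a suitable $C_1$.

Inside $B$, convexity and~\eqref{eq:square} give
$\log Z(B;e^{\mu_c+s})\ge m^2(P(\mu_c)+s\nu_+)$. The sets with fewer than
$(\nu_+-\delta)m^2$ points contribute at most
\[
e^{s(\nu_+-\delta)m^2}Z(B;e^{\mu_c})
\le\exp\bigl(m^2(P(\mu_c)+s\nu_+)-C_1\delta m+O(m)\bigr),
\]
which is less than half of the total if $C_1$ is large. Lowering $\mu$ from
$\mu_c+s$ to $\mu_L$ changes each weight by a factor $e^{-O(m)}$. Hence the sets
in $B$ with at least $(\nu_+-\delta)m^2$ points have total weight at least
$e^{m^2P(\mu_L)-O(m)}$ at $\mu_L$.

Take the union of such a set with an outer set having at least
$(|T_L|-m^2)\nu_L-\delta m^2$ points. The union is independent, and it satisfies
$Y\ge(\nu_+-\nu_L-2\delta)m^2\ge H$ for large $L$. The factor $q^{e(I)}$
decreases by at most $q^m$. By~\eqref{eq:out}, these unions have probability at
least $e^{-O(m)}$.
\end{proof}

\section{Contour models with many phases}\label{sec-4}

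We work on $\ZZ^2$ or on the torus $(\ZZ/L\ZZ)^2$. Two sites are \emph{adjacent}
if their sup-distance is $1$, and connectedness refers to this relation. Write
$\partial X$ for the set of sites outside $X$ that are adjacent to $X$. Let
$X\subseteq\ZZ^2$ be finite and connected. We write $s(X)$ for the side of the
smallest square containing $X$, $\Int X$ for the union of the finite components
of its complement, and $\widehat X=X\cup\Int X$. Then
\[
s(X)\le|X|,\qquad |\widehat X|\le s(X)|X| .
\]
For each component $U$ of the complement, $U\cap\partial X$ is connected;
see~\cite[Chapter~7]{FV}. A connected subset of the torus is \emph{small} if it
fits in a square of side less than $L/3$. We treat small sets as planar.

We use the cluster expansion of Koteck\'y and Preiss~\cite{KP} in the following
form. There is an absolute constant $C_0$ with this property. Suppose that
finite connected sets have complex weights with
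$|\omega(X)|\le\varepsilon_1^{|X|}$, where $C_0\varepsilon_1<1$. Let $\Xi$ be
the sum of $\prod_i\omega(X_i)$ over all families of pairwise disjoint,
nonadjacent sets from a prescribed collection. Then $\Xi\ne0$, and $\log\Xi$ is
an absolutely convergent sum of monomials in the weights, indexed by clusters of
sets. The clusters that contain a given site and have total size at least $m$
contribute at most $(C_0\varepsilon_1)^m$ in absolute value. For
translation-invariant weights, $\psi(\omega)$ denotes the cluster sum per site.

Let $\mathcal Q$ be a finite set of labels. A \emph{labeling} is a map $\eta$
from the sites to $\mathcal Q\cup\{*\}$ such that adjacent sites not labeled $*$
have equal labels. The components of $\eta^{-1}(*)$ are its \emph{contours}. A
\emph{contour model} is a sum over the labelings of the torus of the form
\begin{equation}\label{eq:contour}
\mathcal Z_L=\sum_\eta\ \prod_{v:\,\eta(v)\ne*}\lambda_{\eta(v)}
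\prod_{\text{contours }X}\rho(X,\eta|_{\partial X}),
\end{equation}
where the weights $\rho$ of small contours are translation invariant and
independent of $L$. All weights depend on a complex parameter $t$ with $|t|<4$.
Put $\Lambda=\max_a|\lambda_a|$. We assume the following.

\begin{enumerate}
\item[(C1)] The weights are holomorphic in $t$ and real for real $t$. Each
$\lambda_a$ has no zero, is positive for real $t$, and satisfies
$|\lambda_a'/\lambda_a|\le2$.
\item[(C2)] The sum of $\prod|\rho|$ over the labelings with $\eta^{-1}(*)=X$ is
at most $(\varepsilon\Lambda)^{|X|}$ in two cases. In the first,
$X\subseteq\ZZ^2$ is finite and connected, and the label outside $\widehat X$ is
prescribed. In the second, $L$ is large and $X$ is a nonempty subset of the
torus with no small component.
\end{enumerate}

\begin{prop}\label{prop:PS}
There is an absolute constant $\varepsilon>0$ such that {\rm(C1)} and {\rm(C2)}
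imply the following. There are functions $f_a$ on $|t|<3$, real for real $t$,
such that, with $h=\max_a\operatorname{Re}f_a$ and
$\Delta_a=h-\operatorname{Re}f_a$:
\begin{enumerate}
\item[(a)] $f_a-\log\lambda_a$ is bounded by $1/100$ and is $1/100$-Lipschitz;
\item[(b)] $f_a-\log\lambda_a=\sum_{n\ge1}u_{a,n}$, where $|u_{a,n}|\le e^{-n}$
and $u_{a,n}$ is holomorphic on the open set where $n\Delta_a<1$;
\item[(c)] uniformly in $t$,
\[
\mathcal Z_L=\sum_{a:\,L\Delta_a\le1}e^{L^2f_a}+O\bigl(e^{L^2h-L/3}\bigr).
\]
\end{enumerate}
\end{prop}

This is a form of Pirogov--Sinai theory~\cite{Zahradnik,BI,BK}. We need
$\varepsilon$ to be independent of the number of labels, and so we include a
proof in Appendix~\ref{sec-7}.

\section{A Potts representation for the offsets $A_{q,N}$}\label{sec-5}

Let $A=A_{q,N}$, and identify $x+y\sqrt2$ with the \emph{site} $(x,y)\in\ZZ^2$.
The \emph{color} of $(x,y)$ is the residue of $x$ in $\{0,\ldots,q-1\}$. Two
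sites of one row are neighbors if they have different colors and are at distance
at most $qN$. The neighbors of $(x,y)$ in the row above are $(x+s,y+1)$ for
$s\in[q-1]$. We use the sum~\eqref{eq:ZL} with $b=qK$, where $K\ge N+3$ is chosen
later.

\subsection{Colorings and chains}

The \emph{cell} $(i,y)$ consists of the sites $(qi,y),\ldots,(qi+q-1,y)$. A
\emph{coloring} $\sigma$ assigns a color to each of the $KL^2$ cells, and the
site of that color in the cell is \emph{marked}. The cell $(i,y)$ is a
\emph{jump} if $\sigma(i,y)\ne\sigma(i-1,y)$. It is a \emph{descent} if
$\sigma(i,y)<\sigma(i-1,y)$.

The marked site of a jump is \emph{forced}. Any other marked site is
\emph{free} if none of the next $qN$ sites of its row is forced. A free site is
\emph{blocked} if it has a forced neighbor in the row above or below, and is
\emph{live} otherwise. We call $\sigma$ \emph{admissible} if the forced sites of
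each row are more than $qN$ apart and no two forced sites are neighbors.

Free sites of one row are at least $q$ apart. Every site therefore has at most
one free neighbor in each of the two adjoining rows. A \emph{$k$-chain} is a
sequence of $k$ live sites in consecutive rows, each a neighbor of the preceding
one. Let $n_k(\sigma)$ be the number of $k$-chains.

Let $i_k(z)$ be the independence polynomial of a path with $k$ vertices. Thus
$i_0=1$, $i_1=1+z$, and $i_k=i_{k-1}+zi_{k-2}$. For $k\ge2$ put
$\beta_k=\log(i_ki_{k-2}/i_{k-1}^2)$. Induction gives
$i_ki_{k-2}-i_{k-1}^2=-(-z)^k$. For $|z|\le1/10$ it also gives
$|i_k/i_{k-1}-1|\le1/5$. Hence
\begin{equation}\label{eq:beta}
|\beta_k|\le(2|z|)^k\qquad(|z|\le1/10).
\end{equation}
Put $w=z(1+z)^{-N}$. Define $W(\sigma)=0$ if $\sigma$ is not admissible, and
otherwise
\[
W(\sigma)=w^{\#\text{jumps}}\,(1+z)^{-\#\text{descents}-\#\text{blocked}}
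\exp\Bigl(\sum_{2\le k\le L/2}\beta_kn_k(\sigma)\Bigr).
\]

\begin{lemma}\label{lem:color}
Uniformly for $0<z\le1/10$,
\[
Z_L(z)=\bigl(1+O(e^{-L/2})\bigr)(1+z)^{KL^2}\sum_\sigma W(\sigma).
\]
\end{lemma}

\begin{proof}
An independent set $I$ has at most one point in each cell. Give a cell the color
of the last point of $I$ in its row, in cyclic order, up to and including that
cell. On an empty row choose any constant color. The $q^{e(I)}$ choices account
for the extra factor in~\eqref{eq:ZL}. The resulting coloring is admissible,
because the point of $I$ preceding a forced site has a different color from it.
For a given admissible $\sigma$, the sets $I$ that occur are precisely the
unions of the set of forced sites with an independent set of live sites.

Consider a jump in cell $(i',y)$ from color $a$ to color $a'$. The marked site of
an earlier cell $(i,y)$ of the same monochromatic run fails to be free exactly
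when $qi+a\ge qi'+a'-qN$. Counting the jump itself, this removes $N$ cells from
the free ones, or $N+1$ cells if $a'<a$. The number of live sites is therefore
$KL^2-N\,\#\text{jumps}-\#\text{descents}-\#\text{blocked}$.

The neighbor graph on the live sites is a union of paths and cycles. A path with
$m$ vertices contributes
\[
i_m=(1+z)^m\exp\Bigl(\sum_{k=2}^m(m-k+1)\beta_k\Bigr).
\]
A cycle winds around the torus, so it has $m\ge L$ vertices. It contributes
$\xi_+^m+\xi_-^m$, where $\xi_\pm$ are the roots of $\xi^2=\xi+z$. Here
$|\xi_-/\xi_+|\le z$ and
$\xi_+=\lim i_k/i_{k-1}=(1+z)\exp(\sum_{k\ge2}\beta_k)$. By~\eqref{eq:beta},
omitting $\xi_-^m$ and the terms with $k>L/2$ changes the weight of each
coloring by a factor $1+O(KL^25^{-L/2})$. All these weights are positive, and
the lemma follows.
\end{proof}

The main part of $W$ is the Potts weight
\[
W_0(\sigma)=w^{\#\text{jumps}}
\exp\bigl(\beta_2\,\#\{(i,y):\sigma(i,y)\ne\sigma(i,y+1)\}\bigr).
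\]
Put
\[
\alpha=\frac{qw}{1-w},\qquad J=e^{-\beta_2}-1=\frac{z^2}{1+2z}.
\]
The Fortuin--Kasteleyn expansion reads
\begin{equation}\label{eq:FK}
W_0(\sigma)=\bigl((1-w)e^{\beta_2}\bigr)^{KL^2}
\sum(\alpha/q)^{\#\text{cuts}}J^{\#\text{bridges}} .
\end{equation}
The sum is over two sets of cells, the \emph{cuts} and the \emph{bridges}. Every
jump must be a cut, and every bridge must have the color of the cell above it.

\subsection{Parameters and defects}

We choose four large constants $\theta,q,\zeta,N$, in this order. Put
$z_1=\zeta/N$. The ratio
\[
\frac{\alpha}{J}=\frac{q(1+2z)}{z\bigl((1+z)^N-z\bigr)}
\]
is strictly decreasing for $z>0$. As $N\to\infty$, it tends to infinity at $z_1$
and to zero at $2N^{-1}\log N$. There is thus a unique $z_*$ between these two
points with $\alpha=J$. For any $z_0\in[z_1,z_*]$, set
\begin{equation}\label{eq:param}
K=\lceil\theta/\alpha(z_0)\rceil,\qquad z=z_0+\frac{t}{\theta N},\qquad|t|<4 .
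\end{equation}
Our labels are $\mathcal Q=\{\g,0,1,\ldots,q-1\}$, where $\g$ stands for gas.
Their weights are
\[
\lambda_\g=(1+\alpha)^K-1,\qquad \lambda_a=(1+J)^K-1\quad(0\le a<q).
\]

All estimates below are uniform in $z_0$ and $t$. Direct differentiation gives
\[
\frac{d\log\alpha}{dt}=\frac{1/z-N/(1+z)}{\theta N(1-w)}
=-\frac{1+O(1/\zeta)}{\theta},\qquad
\frac{d\log J}{dt}=O\Bigl(\frac1{\theta\zeta}\Bigr).
\]
At $t=0$ we have $0<KJ\le K\alpha$, and $K\alpha\to\theta$ as $N\to\infty$. It
follows that the weights $\lambda$ have no zeros, and that for $0\le a<q$,
\begin{equation}\label{eq:lambda}
\Bigl|\frac{\lambda_\g'}{\lambda_\g}+1\Bigr|\le\frac1{100},\qquad
\Bigl|\frac{\lambda_a'}{\lambda_a}\Bigr|\le\frac1{100},\qquad
K|\alpha|,\ K|J|\le\theta+5,\qquad \Lambda\ge e^{\theta-5}.
\end{equation}
Moreover, $\alpha$ decreases on $[z_1,z_*]$, so
\begin{equation}\label{eq:small}
N/K\le2q\zeta e^{-\zeta},\qquad |z|+N|z|^2=O(N^{-1}\log^2N).
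\end{equation}
Both quantities can be made as small as we wish.

Divide each row into \emph{blocks} of $K$ cells. The blocks are the sites of a
torus $(\ZZ/L\ZZ)^2$. Let $B_v$ be the $5\times5$ square of blocks centered at
$v$. Define $\Psi_v(\sigma)$ as the product of three factors:
\begin{enumerate}
\item[(1)] the indicator that no forced site in $v$ has a forced site among the
next $qN$ sites of its row, or a forced neighbor in the row above;
\item[(2)] a factor $(1+z)^{-1}$ for each descent and each blocked site in $v$;
\item[(3)] $\exp(\beta_2(n'_v-n''_v))$, where $n'_v$ counts the $2$-chains
starting in $v$, and $n''_v$ counts the cells of $v$ whose color differs from
that of the cell above.
\end{enumerate}
A chain passes from a block $v$ to $v+(0,1)$ or $v+(1,1)$. Let $\pi$ be a
sequence of $k$ blocks with such steps, where $3\le k\le L/2$. Let $\Phi_\pi$ be
$\beta_k$ times the number of $k$-chains that follow $\pi$. Then
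\begin{equation}\label{eq:defects}
W=W_0\prod_v\bigl(1+(\Psi_v-1)\bigr)\prod_\pi\bigl(1+(e^{\Phi_\pi}-1)\bigr).
\end{equation}
We call $\Psi_v-1$ and $e^{\Phi_\pi}-1$ \emph{defects}. Their \emph{supports}
are $B_v$ and $Y_\pi=\bigcup_{v\in\pi}B_v$, respectively. Each support is
connected, and each defect depends only on the colors in its support.

\begin{lemma}\label{lem:defect}
Given $\theta$, $q$, and $\delta>0$, the following hold when $\zeta$ and then
$N$ are large.
\begin{enumerate}
\item[(1)] $|e^{\Phi_\pi}-1|\le\delta^{|Y_\pi|}$.
\item[(2)] There are functions $\Theta_v$ of the cuts in $B_v$ such that
$|\Psi_v-1|\le\Theta_v$ whenever every jump is a cut. If each cell is
independently a cut with probability $|\alpha|/(1+|\alpha|)$, then
$\EE\prod_{v\in V}\Theta_v\le\delta^{25|V|}$ for every set $V$ of blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $K$ chains follow $\pi$. By~\eqref{eq:beta} and~\eqref{eq:lambda},
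\[
|\Phi_\pi|\le K(2|z|)^k\le8(\theta+5)(2|z|)^{k-2}.
\]
Since $k\ge3$, $|Y_\pi|\le25k$, and $z\to0$, this proves (1).

Suppose that there is no jump in rows $y-1,\ldots,y+2$ and columns
$i-1,\ldots,i+N+2$ of cells. Then the marked sites of $(i,y)$, $(i,y+1)$, and
$(i+1,y+1)$ are live, and the last two have the same color. A $2$-chain
therefore starts in $(i,y)$ exactly when $\sigma(i,y)\ne\sigma(i,y+1)$. If $j_v$
is the number of cuts in $B_v$, this shows that $|n'_v-n''_v|\le4(N+4)j_v$.
Also, each forced site blocks at most two sites. We may thus take
\[
\Theta_v=\mathbf 1_{E_v}+\exp\bigl(C(|z|+N|z|^2)j_v\bigr)-1,
\]
where $C$ is absolute and $E_v$ is the event that two cuts in $B_v$ are at most
$N+1$ columns apart.

The variable $j_v$ is binomial with mean at most $25(\theta+5)$, and
$\PP(E_v)=O(\theta^2N/K)$. By~\eqref{eq:small} we can arrange that
$\|\Theta_v\|_{81}\le\delta^{25}$. Each square $B_v$ meets at most $80$ others.
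Hence $V$ splits into $81$ classes, in each of which the $\Theta_v$ are
independent. H\"older's inequality gives (2).
\end{proof}

\subsection{Contours and the Peierls estimate}

Expand the products in~\eqref{eq:defects} and insert~\eqref{eq:FK}. A term of
the resulting sum consists of a coloring, cuts, bridges, and a set of defects. A
block has type $\mathsf D$ if it lies in the support of a chosen defect. The
type of any other block is given by the following table.
\[
\begin{array}{c|cc}
&\text{no bridge}&\text{some bridge}\\\hline
\text{no cut}&\mathsf E&\mathsf O\\
\text{some cut}&\mathsf G&\mathsf B
\end{array}
\]
Label a block $\g$ if the nine blocks of the $3\times3$ square around it all
have type $\mathsf G$. If they all have type $\mathsf O$, then their cells have
one common color, and we use this color as the label. Label all other blocks
$*$. This is a labeling in the sense of Section~\ref{sec-4}.

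A \emph{segment} is a run of cells from a cut up to, but not including, the next
cut of its row. A row without cuts is also a segment. A bridge \emph{touches}
the segment containing it and the segment containing the cell above it. The
classes of segments joined by bridges are called \emph{clusters}. The colorings
allowed in~\eqref{eq:FK} are those that are constant on clusters.

The sum over the terms with a given labeling factorizes. A segment that starts
in a block labeled $\g$ ends in that block or the next one. It is untouched and
meets no defect, so its color is unconstrained. Summing over these colors and
over the cuts of the block gives $\lambda_\g$. A block labeled with a color $a$
lies below a block without cuts of color $a$, so summing over its bridges gives
$\lambda_a$.

All remaining variables belong to individual contours $X$. They are the cuts,
bridges, and defects in $X$, together with the colors of the cells of $X$ that
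are not on segments starting in blocks labeled $\g$. A block of $X$ adjacent to
a block labeled $\g$ must have type $\mathsf G$. One adjacent to a block labeled
$a$ must have type $\mathsf O$ and color $a$. No block of $X$ may have a
$3\times3$ square entirely of type $\mathsf G$ or entirely of type $\mathsf O$.
These constraints and those of~\eqref{eq:FK} involve only the variables of $X$
and the labels on $\partial X$. Summing over the variables defines
$\rho(X,\eta|_{\partial X})$.

We have obtained a contour model~\eqref{eq:contour}. By Lemma~\ref{lem:color},
for real $t$,
\begin{equation}\label{eq:reduction}
Z_L(z)=\bigl(1+O(e^{-L/2})\bigr)\varphi(z)^{KL^2}\mathcal Z_L,\qquad
\varphi(z)=(1+z)(1-w)e^{\beta_2}.
\end{equation}

\begin{lemma}\label{lem:peierls}
Let $\varepsilon$ be the constant of Proposition~\ref{prop:PS}. If
$\theta,q,\zeta,N$ are sufficiently large, in this order, then the contour model
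satisfies {\rm(C1)} and {\rm(C2)} for every $z_0\in[z_1,z_*]$.
\end{lemma}

\begin{proof}
Condition (C1) follows from~\eqref{eq:lambda}. For (C2), place $X$ in a large
torus if it is planar. Fix the types of the blocks of $X$, in at most $5^{|X|}$
ways. This determines which components of the complement have label $\g$. Put
one cut in each block labeled $\g$ and one bridge in each block labeled by a
color, so that segments and clusters are defined on the whole torus.

Let $n_{\mathsf E},n_{\mathsf B},n_{\mathsf D}$ count the blocks of the
corresponding types. Let $n_{\rm h}$ count horizontally consecutive pairs of
blocks of types $\mathsf G$ and $\mathsf O$, in either order. Let $n_{\rm v}$
count the blocks of type $\mathsf O$ directly below one of type $\mathsf G$, and
let $n'_{\rm v}$ count the reverse pairs. In each column, the runs of blocks of
type $\mathsf O$ have as many tops as bottoms. Hence
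$n'_{\rm v}\le n_{\rm v}+n_{\mathsf E}+n_{\mathsf B}+n_{\mathsf D}$. The
$3\times3$ square around any block of $X$ contains one of the blocks or pairs
just counted. Therefore
\begin{equation}\label{eq:size}
|X|\le18\,(n_{\mathsf E}+n_{\mathsf B}+n_{\mathsf D}+n_{\rm h}+n_{\rm v}).
\end{equation}

Now fix the cuts and bridges in $X$. Let $\tau$ be the number of touched
segments that start at a cut. All of them start in $X$. Each has two
\emph{ends}, the cuts that bound it. Every block of type $\mathsf B$ contains an
end of a touched segment. So does the $\mathsf G$-block of every pair counted by
$n_{\rm h}$ or $n_{\rm v}$, and a block belongs to at most three such pairs.
Thus
\begin{equation}\label{eq:touch}
2\tau\ge(n_{\mathsf B}+n_{\rm h}+n_{\rm v})/3 .
\end{equation}

We next sum over the colors, including the color labels of the components of
the complement. Each cluster contributes at most a factor $q$, with two
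exceptions. The segments starting in blocks labeled $\g$ have already been
accounted for. In the planar case, the cluster containing the exterior has a
prescribed color if the exterior label is a color. Let $r$ be the number of
remaining clusters that contain a row without cuts. Every other remaining
cluster is either one untouched segment starting in $X$ or a union of at least
two touched segments starting in $X$. The number of colorings is therefore at
most
\begin{equation}\label{eq:colors}
q^{\,\#\text{cuts in }X-\tau/2+r}.
\end{equation}

In the planar case $r=0$, since every row passes through the exterior. In the
toric case suppose that $r\ge2$, and choose a row without cuts from each of the
$r$ clusters. These rows divide every column of blocks into $r$ half-open
intervals. Each interval meets $X$: otherwise its blocks would share a color
label, and their bridges would join two of the chosen rows. Hence
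$r\le1+|X|/L$. As $|X|\ge L/3$, we have $q^r\le2^{|X|}$ for large $L$.

The power $q^{\#\text{cuts}}$ in~\eqref{eq:colors} cancels the denominators
in~\eqref{eq:FK}. Put $\Lambda_0=e^{\theta+5}\le e^{10}\Lambda$.
By~\eqref{eq:lambda}, the absolute sum over the cuts and bridges of one block is
$1$ for type $\mathsf E$, at most $\Lambda_0$ for types $\mathsf G$ and
$\mathsf O$, and at most $\Lambda_0^2$ for types $\mathsf B$ and $\mathsf D$. By
Lemma~\ref{lem:defect}, a given family of defects contributes a further factor
$\prod_Y\delta^{|Y|}$, where $Y$ runs over its supports.

At most $2^k$ sequences $\pi$ of length $k$ start at a given block, and
$|Y_\pi|\ge k$. For small $\delta$, the sum over all families whose supports
have the prescribed union is consequently at most
\[
\delta^{n_{\mathsf D}/2}
\exp\Bigl(n_{\mathsf D}\Bigl(\delta^{12}+\sum_{k\ge3}2^k\delta^{k/2}\Bigr)\Bigr)
\le(2\sqrt\delta)^{n_{\mathsf D}} .
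\]
Together with~\eqref{eq:touch}, this bounds the contribution of the fixed types
by
\[
(2\Lambda_0)^{|X|}\,\Lambda_0^{-n_{\mathsf E}}
\bigl(\Lambda_0q^{-1/12}\bigr)^{n_{\mathsf B}+n_{\rm h}+n_{\rm v}}
\bigl(2\Lambda_0\sqrt\delta\bigr)^{n_{\mathsf D}} .
\]
Take $\varepsilon_2>0$ with $10e^{10}\varepsilon_2^{1/18}\le\varepsilon$. Choose
$\theta$, then $q$, then $\delta$ so that $\Lambda_0^{-1}$,
$\Lambda_0q^{-1/12}$, and $2\Lambda_0\sqrt\delta$ are at most $\varepsilon_2$.
Then choose $\zeta$ and $N$ by Lemma~\ref{lem:defect}. By~\eqref{eq:size}, the
sum over all types is at most
$(10\Lambda_0\varepsilon_2^{1/18})^{|X|}\le(\varepsilon\Lambda)^{|X|}$.
\end{proof}

\section{The phase transition and non-holonomicity}\label{sec-6}

The contour model covers the activities from $z_1$ onward. Below $z_1$ the rows
interact weakly, and a simpler expansion applies.

\begin{lemma}\label{lem:weak}
Fix $q$ and $\zeta$. If $N$ is large, then the pressure of $A_{q,N}$ is real
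analytic on $(0,\zeta/N]$.
\end{lemma}

\begin{proof}
Fix $z_0\in(0,\zeta/N]$ and a small absolute constant $\delta$. Ignore the
neighbor relation between different rows. Let $I$ be a random set whose rows are
independent samples of the one-dimensional Gibbs measure at activity $z_0$. Any
$k$ given sites are all occupied with probability at most $z_0^k$. Conditionally
on the other sites, they are all empty with probability at least
$(1+z_0)^{-k}$.

Cut each row into intervals of $qN$ sites. Their occupation patterns form a
stationary Markov chain, which moves from every state to the empty pattern with
probability at least $e^{-q\zeta}$. Realize the chain using one independent
uniform variable per interval, so that an interval is empty whenever its
variable is at most $e^{-q\zeta}$. Group $m$ consecutive intervals into a block,
where $(1-e^{-q\zeta})^m\le\delta$. Call a block a \emph{reset} if one of its
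variables is at most $e^{-q\zeta}$.

Let $C_v$ be the event that a point of $I$ in the block $v$ has a neighbor in
$I$ in the row above. Define
\[
\phi_v=(z/z_0)^{|I\cap v|}\,(1-\mathbf 1_{C_v})-1 .
\]
For complex $z$ close enough to $z_0$, we have
$|\phi_v|^2\le\delta+\mathbf 1_{C_v}$. Any finite set $B$ of blocks has a subset
of size at least $|B|/25$ whose mutual distances are at least $3$. Hence
\[
\PP\Bigl(\bigcap_{v\in B}C_v\Bigr)\le(mq^2Nz_0^2)^{|B|/25}\le\delta^{|B|}
\]
once $N$ is large, uniformly in $z_0$. It follows that
$\EE\prod_{v\in B}|\phi_v|^2\le(2\delta)^{|B|}$.

Let $R_v$ consist of $v$, $v+(0,1)$, $v+(1,1)$, and the blocks to the left of
the first two, up to and including the nearest resets. This random set is
connected and contains at most five resets. The event $R_v=R$, and the value of
$\phi_v$ on that event, depend only on the variables in $R$.

For a square $V$ of blocks, expand $\EE\prod_{v\in V}(1+\phi_v)$ over the
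subsets $B\subseteq V$, and split $\bigcup_{v\in B}R_v$ into components. By
independence, we get a sum $\Xi$ as in Section~\ref{sec-4}, with weights
\[
\omega_V(X)=\sum_{B\subseteq X\cap V}
\EE\Bigl[\,\prod_{v\in B}\phi_v\ ;\ \bigcup_{v\in B}R_v=X\Bigr].
\]
On the indicated event, at least $|X|-5|B|$ blocks of $X$ are not resets. The
Cauchy--Schwarz inequality gives
\[
|\omega_V(X)|\le2^{|X|}\max_B\,(2\delta)^{|B|/2}
\bigl(2^{|X|}\delta^{\max(|X|-5|B|,\,0)}\bigr)^{1/2}
\le(4\delta^{1/10})^{|X|}.
\]
The weights are holomorphic in $z$. For $X\subseteq V$ they are translation
invariant and do not depend on $V$. By the cluster expansion,
$|V|^{-1}\log\EE\prod_{v\in V}(1+\phi_v)$ converges to a holomorphic function
near $z_0$.

On each row of $V$, the law of $I$ agrees with the finite-volume Gibbs measure
up to a bounded factor. For real $z$ the limit is therefore
$mqN\,(p(z)-p_{\rm row}(z_0))$, where $p_{\rm row}$ is the pressure of a single
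row. So $p$ is analytic at $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-3}]
Choose the constants so that Lemmas~\ref{lem:peierls} and~\ref{lem:weak} apply.
By Theorem~\ref{main-1} and Lemma~\ref{lem:weak}, $p$ is analytic on $[0,z_1]$.
For $z_0\in[z_1,z_*]$, apply Proposition~\ref{prop:PS} with the
parameters~\eqref{eq:param}. For real $t$ the main terms in part (c) are
positive. Thus~\eqref{eq:reduction} gives
\begin{equation}\label{eq:pressure}
qK\,p(z)=K\log\varphi(z)+h(t)\qquad(-3<t<3).
\end{equation}

On this interval let $f_{\rm col}=\max_{0\le a<q}f_a$. By~\eqref{eq:lambda} and
part (a), the difference quotients of $f_\g$ are at most $-0.98$, and those of
$f_{\rm col}$ are at least $-0.02$. At $t=0$ we have
$f_{\rm col}-f_\g\le0.02$, because $J\le\alpha$. If $z_0=z_*$, then
$|f_{\rm col}-f_\g|\le0.02$ at $t=0$.

Suppose that $f_\g>f_{\rm col}$ at some real $t$. By continuity, $\Delta_\g=0$
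in a complex neighborhood of $t$. By part (b), $f_\g$ is holomorphic there, so
$p$ is analytic at the corresponding activity. This applies at $t=-1$ for every
$z_0\in[z_1,z_*]$. Hence $p$ is analytic on $[0,z_*-1/(\theta N)]$.

Now fix $z_0=z_*$. There is a unique $t_c\in(-1,1)$ with
$f_{\rm col}(t_c)=f_\g(t_c)$. Put $z_c=z_*+t_c/(\theta N)$. Since
$f_\g>f_{\rm col}$ for $t<t_c$, the pressure is analytic on $[0,z_c)$.

The function $\Delta_\g$ is $5$-Lipschitz and vanishes on $[-1,t_c]$. Hence
$u_{\g,n}$ is holomorphic within distance $1/(5n)$ of this interval. On the
interval, Cauchy's estimate gives $|u_{\g,n}^{(k)}|\le k!\,(5n)^ke^{-n}$. These
bounds are summable in $n$ for every $k$, so $h=f_\g$ is infinitely
differentiable on $[-1,t_c]$. This proves (1).

To the right of $t_c$ we have $h=f_{\rm col}$. The bounds on the difference
quotients, together with~\eqref{eq:pressure}, prove (2).

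Finally, let $-1\le t\le t_c-2/L$. Every color $a$ then satisfies
$L\Delta_a\ge0.96\,L(t_c-t)>1$. By part (c), \eqref{eq:reduction},
and~\eqref{eq:pressure},
\[
Z_L(z)=e^{qKL^2p(z)}\bigl(1+O(e^{-L/3})\bigr)
\]
uniformly in this range. This is~\eqref{eq:fs} with $\mu_c=\log z_c$, and
Proposition~\ref{prop:droplet} proves (3).
\end{proof}

The last ingredient is the following case of the theorem of Andr\'e, Chudnovsky,
and Katz on $G$-functions; see~\cite[Section~3]{Andre}. \emph{If a D-finite
power series has integer coefficients and positive radius of convergence, then
its linear differential equation of minimal order has only regular singular
points, all with rational exponents.}

\begin{proof}[Proof of Theorem~\ref{main-2}]
Suppose that one of the listed sequences is P-recursive. By
Theorem~\ref{main-1}, one of the functions
\[
\kappa(z)^{-1}-1,\qquad(1-\kappa(z))^\ell,\qquad\kappa(z)^k
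\]
has a D-finite Taylor series at $0$. Call this function $H$. Its Taylor
coefficients are integers. By Theorem~\ref{main-3}(1), $H$ is analytic on
$[0,z_c)$, so it satisfies the minimal equation of its Taylor series throughout
that interval.

The point $z_c$ is an ordinary or regular singular point of this equation. Just
to the left of $z_c$, the function $H$ is therefore a finite sum of terms
\[
(z_c-z)^r\log^j(z_c-z)\,g(z),
\]
where $r\in\mathbb Q$, $j\ge0$ is an integer, and $g$ is holomorphic at $z_c$.
Expanding each $g$ gives a convergent expansion of $H$ in the functions
$(z_c-z)^r\log^j(z_c-z)$. Since $H$ is infinitely differentiable on $[0,z_c]$,
it also has an asymptotic expansion in nonnegative integer powers of $z_c-z$.
Asymptotic expansions in this scale are unique, so the convergent expansion is a
power series. Thus $H$ continues holomorphically through $z_c$.

In each case $H$ is an entire function of $p$, and its derivative with respect
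to $p$ is nonzero when $p>0$. Since $p(z_c)>0$, the inverse function theorem
continues $p$ through $z_c$ as well. This contradicts Theorem~\ref{main-3}(3).
\end{proof}

\appendix
\section{Proof of the contour estimates}\label{sec-7}

We prove Proposition~\ref{prop:PS}, using the truncation method
of~\cite{Zahradnik,BI} and the cutoffs of~\cite{BK}. Put
$\varepsilon_1=e^{30}\varepsilon$, where $\varepsilon$ is a sufficiently small
absolute constant.

A connected set $X$ \emph{fits} in $V$ if $\widehat X\cup\partial X\subseteq V$;
on the torus we also require $X$ to be small. Let $Z_a(V)$ be the total weight
of the labelings of $V$ whose contours fit in $V$ and in which all sites outside
the sets $\widehat X$ have label $a$. Let $\Xi(V;\omega)$ be the sum $\Xi$ of
Section~\ref{sec-4}, formed from the sets that fit in $V$.

For translation-invariant weights with $|\omega(X)|\le\varepsilon_1^{|X|}$, the
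cluster expansion gives $|\psi(\omega)|\le1/100$ and
\begin{equation}\label{eq:CE}
\bigl|\log\Xi(V;\omega)-|V|\psi(\omega)\bigr|\le|\partial V|/2 .
\end{equation}
On the torus, $e^{-L}$ must be added to the right side to allow for clusters
that wind around it. If two such systems of weights agree whenever $s(X)<n$,
then their values of $\psi$ differ by at most $e^{-10n}$.

\medskip
\noindent\emph{Truncated weights.} Define
\[
\omega_a(X)=\lambda_a^{-|X|}\sum_\eta\rho(X,\eta|_{\partial X})
\prod_U\frac{Z_{\eta(U)}(U)}{Z_a(U)} .
\]
Here $U$ runs over the components of $\Int X$, and $\eta$ runs over the
labelings with single contour $X$ and exterior label $a$. Call $X$
\emph{$a$-stable} if all the denominators are nonzero and
$|\omega_a(X)|\le\varepsilon_1^{|X|}$. Suppose that every contour fitting in $V$
is $a$-stable. Decomposing repeatedly along the outermost contours gives
\begin{equation}\label{eq:polymer}
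Z_a(V)=\lambda_a^{|V|}\,\Xi(V;\omega_a).
\end{equation}

Let $\gamma$ equal $1$ on $[0,2]$, equal $0$ on $[3,\infty)$, and be linear in
between. We define weights $\omega'_a$ by induction on $s(X)$. Let
$f_a^{(n)}$ be $\log\lambda_a+\psi$, computed from the weights $\omega'_a(X)$
with $s(X)\le n$. Define $\Delta_a^{(n)}$ from these functions as $\Delta_a$ was
defined from the $f_a$. For $s(X)=n$ put
\[
\omega'_a(X)=\gamma\bigl(n\Delta_a^{(n-1)}\bigr)\,\omega_a(X)
\]
if $X$ is $a$-stable, and $\omega'_a(X)=0$ otherwise. Finally put
$f_a=\log\lambda_a+\psi(\omega'_a)$ and $u_{a,n}=f_a^{(n)}-f_a^{(n-1)}$. These
functions are real for real $t$. They satisfy the bounds on absolute values in
(a) and (b), and
\[
|\Delta_a-\Delta_a^{(n-1)}|\le1/(10n).
\]

For a fixed label $a$, call $X$ \emph{short} if $s(X)\Delta_a\le1$, and
\emph{long} otherwise. The cutoff $\gamma$ equals $1$ on short contours. If two
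systems of weights bounded by $\varepsilon_1^{|X|}$ agree on the short contours,
then their values of $\psi$ differ by at most $\Delta_a/10$.

\begin{claim}
For every label $a$:
\begin{enumerate}
\item[(i)] $|Z_a(V)|\le e^{h|V|+|\partial V|}$ for every finite
$V\subseteq\ZZ^2$;
\item[(ii)] if $s(X)\Delta_a\le5$, then $X$ is $a$-stable.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $n\ge0$. At step $n$ we prove (ii) for $s(X)\le n$, and then
(i) for those $V$ in which every fitting contour has side at most $n$.

For (ii), let $s(X)=n$ and let $U$ be a component of $\Int X$. The contours
fitting in $U$ have side less than $n$, so they are stable by induction.
Apply~\eqref{eq:polymer} and~\eqref{eq:CE}, using the weights $\omega_a$ for
side less than $n$ and $\omega'_a$ for larger side. These weights agree with
$\omega'_a$ on short contours. Hence
\[
|Z_a(U)|\ge e^{(h-2\Delta_a)|U|-|\partial U|/2}.
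\]
The numerators are bounded by (i). We have $\sum_U|U|\le n|X|$,
$\sum_U|\partial U|\le8|X|$, and $\Lambda/|\lambda_a|\le e^{\Delta_a+1}\le e^6$.
By (C2), $|\omega_a(X)|\le(e^{6+10+12}\varepsilon)^{|X|}\le\varepsilon_1^{|X|}$.

For (i), fix the outermost long contours $X_1,\ldots,X_k$, and put
$E=V\setminus\bigcup_i\widehat X_i$. A short contour cannot surround a long one.
So $E$ carries only short contours, with exterior label $a$. By (ii)
and~\eqref{eq:CE}, its contribution is at most
$e^{(h-0.9\Delta_a)|E|+|\partial E|/2}$ in absolute value. We have
$|\partial E|\le|\partial V|+\sum_i|X_i|$. Use (C2) for each $X_i$, and the
induction hypothesis for the components of its interior. This gives
\begin{equation}\label{eq:long}
|Z_a(V)|\le e^{h|V|+|\partial V|/2}
\sum_{\{X_i\}}e^{-0.9\Delta_a|E|}\prod_i(e^9\varepsilon)^{|X_i|}.
\end{equation}
Let $\omega^\circ(X)=\varepsilon_1^{|X|}$ for long contours and
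$\omega^\circ(X)=0$ for short ones. Then $\psi^\circ=\psi(\omega^\circ)$ lies in
$[0,\Delta_a/10]$. Decompose $\Xi(V;\omega^\circ)$ along its outermost contours,
and apply~\eqref{eq:CE} to their interiors. We get
\[
\Xi(V;\omega^\circ)\ge\sum_{\{X_i\}}e^{\psi^\circ(|V|-|E|)}
\prod_i(e^{-5}\varepsilon_1)^{|X_i|}.
\]
Applying~\eqref{eq:CE} to the left side yields
\begin{equation}\label{eq:zah}
\sum_{\{X_i\}}e^{-0.1\Delta_a|E|}\prod_i(e^{10}\varepsilon)^{|X_i|}
\le e^{|\partial V|/2}.
\end{equation}
Now~\eqref{eq:long} and~\eqref{eq:zah} prove (i).
\end{proof}

\noindent\emph{Proof of {\rm(a)} and {\rm(b)}.} We show by induction that
$f_a^{(n)}-\log\lambda_a$ is $1/100$-Lipschitz on the disc $|t|<3+2^{-n}$. This
is trivial for $n=0$. Assume it for $n-1$, so that $\Delta_a^{(n-1)}$ is
$5$-Lipschitz on the preceding disc.

Let $s(X)=n$ and $|t|<3+2^{-n}$. If $n\Delta_a^{(n-1)}(t)>3$, then
$\omega'_a(X)$ vanishes near $t$. Otherwise $n\Delta_a\le5$ within distance
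$2^{-n}/5$ of $t$. By (ii), $\omega_a(X)$ is holomorphic and bounded by
$\varepsilon_1^{|X|}$ there. Cauchy's estimate shows that $\omega'_a(X)$ has
Lipschitz constant at most
\[
(5\cdot2^n+5n)\,\varepsilon_1^{|X|}\le(20\varepsilon_1)^{|X|}.
\]
The same bound is already known for smaller sides. By the product rule, each
cluster monomial has Lipschitz constant at most its absolute value at the
weights $(40\varepsilon_1)^{|X|}$. The cluster sum is therefore
$1/100$-Lipschitz. Letting $n\to\infty$ proves (a).

Where $n\Delta_a<1$, all contours of side at most $n$ are short and stable, so
their truncated weights equal $\omega_a(X)$. These weights are holomorphic,
which proves (b).

\medskip
\noindent\emph{Proof of {\rm(c)}.} Let $T$ be the torus. The
estimates~\eqref{eq:long} and~\eqref{eq:zah} hold for subsets $V\subseteq T$, up
to a factor $\exp(e^{-L})$ each.

Consider first the labelings with a contour that is not small, and let $X$ be
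the union of all such contours. On each component $U$ of $T\setminus X$, the
sites outside the small contours and their interiors form a connected set, and
so share a label $b$. The component contributes $Z_b(U)$, and
$|Z_b(U)|\le e^{h|U|+2|\partial U|}$. Each component of $X$ has at least $L/3$
sites, and the number of connected sets of size $m$ through a given site is at
most exponential in $m$. By (C2), these labelings contribute at most
\[
e^{L^2h}\Bigl(\exp\bigl(L^2(C\varepsilon)^{L/3}\bigr)-1\Bigr)
=O\bigl(e^{L^2h-L}\bigr)
\]
for an absolute constant $C$.

The remaining labelings contribute $\sum_aZ_a(T)$. If $L\Delta_a\le1$, then every
small contour is short. In this case~\eqref{eq:polymer} and~\eqref{eq:CE} give
$Z_a(T)=e^{L^2f_a}(1+O(e^{-L}))$.

If $L\Delta_a>1$, apply~\eqref{eq:long} with $V=T$. Since
$|\widehat X_i|\le L|X_i|/3$, each term has either $|E|\ge L^2/2$ or
$\sum_i|X_i|\ge L$. In both cases it is at most $e^{-0.4L}$ times the
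corresponding term of~\eqref{eq:zah}. Hence $Z_a(T)=O(e^{L^2h-0.4L})$. Adding
these contributions proves (c). \qed

\end{document}
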